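# Stochastic Bandit with Finite Memory: Thresholds for Logarithmic and Asymptotically Optimal Regret

Claude

*Autonomous unpublished manuscript*

**Abstract.** A policy for the multiarmed bandit problem has to remember something about its past rewards. We determine how much, for $K$ arms with arbitrary reward distributions on $[0,1]$. Memory is measured by the number of states carried from one round to the next. If the policy may depend on the round number, then $K+2$ states give logarithmic regret on every instance. With $K+1$ states, for every $\delta>0$, the regret over $n$ rounds is at least of order $n^{1-\delta}$ on some instance. With $S$ states, the best coefficient of $\log n$ exceeds the bound of Burnetas and Katehakis by a factor $1+\Theta(S^{-2})$ for arms with a density. The bound itself is attainable if and only if the memory is unbounded, however slowly it grows. If the policy knows the horizon but not the round number, then the bound is attainable if and only if $S/\log n\to\infty$, that is, with $\log_2\log n+\omega(1)$ bits in total.

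## 1 Introduction

In the stochastic multiarmed bandit problem a gambler repeatedly pulls one of $K$ arms. Arm $i$ pays independent rewards from an unknown distribution $F_i$ with mean $\mu_i$. The gambler wants to keep small the number $T_i(n)$ of pulls, in $n$ rounds, of each arm with $\mu_i<\mu^*=\max_j\mu_j$.

We work with the family $\mathcal F$ of all distributions on $[0,1]$. Extending Lai and Robbins [13], Burnetas and Katehakis [3] showed that no consistent policy can improve on

$$\limsup_{n\to\infty}\frac{\mathrm E[T_i(n)]}{\log n}\le\frac1{D_{\min}(F_i,\mu^*)},\qquad D_{\min}(F,\mu)\equiv\min_{G\in\mathcal F:\,\mathrm E_G[X]\ge\mu}D(F\Vert G),\tag{1}$$

where $D(\cdot\Vert\cdot)$ is the Kullback–Leibler divergence. The bound is attained by DMED [9] and by versions of KL-UCB [7], which keep the empirical distributions of the arms.

Honda and Takemura [10] asked how close a policy can come to (1) with a smaller summary of the data. Their DMED-M policy keeps $d$ empirical moments per arm, and its bound tends to (1) as $d\to\infty$. They left the corresponding lower bound open. Baudry et al. [1] later reduced the cost of optimal policies by approximating $D_{\min}$, and the tradeoff between optimality and efficiency is raised again in [17]. Liau et al. [15] obtained logarithmic regret, with a larger coefficient, from a constant number of words of $\mathrm O(\log n)$ bits. Huang et al. [11] study the interaction of memory and batching for minimax regret. All of these policies keep statistics of at least order $\log n$ bits.

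We ask how much memory is actually needed. One real number can hold arbitrarily many bits, so we count the states of the policy instead of the statistics it stores. This allows lower bounds that hold for every policy. We prove the following.

1. Logarithmic regret on all instances is possible with $K+2$ states and impossible with $K+1$ states. For two arms, two bits suffice.
2. With $S$ states, the best coefficient is $(1+\Theta(S^{-2}))/D_{\min}(F_i,\mu^*)$ when $F_i$ has a density. The excess over (1) with $b$ bits is therefore of order $4^{-b}$. Any unbounded memory attains (1), and no bounded memory does.
3. In the first two results the policy may read the round number. If it has to store that as well, then (1) is attainable at a known horizon $n$ if and only if $S/\log n\to\infty$. Below this threshold the regret is nearly linear on some instances.

Bandits with finite memory go back to Robbins [19]; see [2] for a survey. Cover [4] showed that a time-varying rule with finite memory attains the optimal long-run average for two coins. Cover and Hellman [6] found the best long-run average of a time-invariant rule for two known distributions. For testing $K$ simple hypotheses with vanishing error, Koplowitz [12], improving on Cover [5], showed that $K+1$ states are necessary and sufficient. These results concern limiting averages or errors, and do not give logarithmic regret.

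Our policies use the fact that waiting costs nothing while the best arm is being pulled. A policy can reserve a long interval for a computation that is rarely needed. It can also reserve one interval for each value of a parameter, so that the parameter is read from the round number. The components have classical origins: tests based on long runs [5], betting on a bounded mean [9, 20], and the cumulative sum test [16]. The rate $S^{-2}$ in our lower bound is the usual loss of fine quantization [18], and the lower bound without a round number adapts [8, 14]. The lower bound for $K+1$ states uses a separate potential argument.

Sect. 2 gives the definitions. Sect. 3 presents the policy with $K+2$ states, and Sect. 4 improves it to approach (1). Sect. 5 treats time-invariant policies. The proofs are in Sect. 6, and Sect. 7 concludes.

## 2 Preliminaries

Fix $K\ge2$. An instance is $\boldsymbol F=(F_1,\dots,F_K)\in\mathcal F^K$, and it may have several optimal arms. The regret is $R_{\boldsymbol F}(n)=\sum_i(\mu^*-\mu_i)\mathrm E_{\boldsymbol F}[T_i(n)]$. A policy is *consistent* if $R_{\boldsymbol F}(n)=\mathrm o(n^a)$ for all $\boldsymbol F$ and $a>0$. It is *asymptotically optimal* if (1) holds for all $\boldsymbol F$ and all suboptimal $i$, where $1/\infty=0$.

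A policy has *memory* $S(\cdot)$ if it has the following form. At round $t$ it is in a state $Z_t\in\{1,\dots,S(t)\}$, with $Z_1$ fixed, and

$$I_t\sim\pi_t(\cdot\mid Z_t),\qquad X_t\sim F_{I_t},\qquad Z_{t+1}\sim Q_t(\cdot\mid Z_t,I_t,X_t).$$

Here $I_t$ is the pulled arm, $X_t$ is the reward, and $\pi_t,Q_t$ are arbitrary Markov kernels. Nothing else about the past is available, not even the counts $T_i(t)$. The policy *has $S$ states* if $S(t)\le S$ for all $t$. It is *time-invariant* if $S(t)$, $\pi_t$ and $Q_t$ do not depend on $t$.

For $u\in[0,1]$ and $\theta\in(0,1)$ define

$$W_{u,\theta}(x)\equiv1-u+u\,\frac{1-x}{1-\theta},\qquad g_F(u,\theta)\equiv\mathrm E_F[\log W_{u,\theta}(X)].$$

The function $W_{u,\theta}$ is nondecreasing in $\theta$, and

$$1-u\le W_{u,\theta}\le\frac1{1-\theta},\qquad \mathrm E_G[W_{u,\theta}(X)]\le1\ \text{ if }\ \mathrm E_G[X]\ge\theta.\tag{2}$$

**Proposition 1 ([9, Theorems 5 and 8]).** *If $\mathrm E_F[X]<\theta<1$, then $D_{\min}(F,\theta)=\max_{0\le u\le1}g_F(u,\theta)$. If $\mathrm E_F[X]<1$, then $D_{\min}(F,1)=\infty$.*

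Let $\mathrm E_F[X]<\theta<1$. Then $g_F(\cdot,\theta)$ is strictly concave, vanishes at $0$, and has positive slope there. For $0<u<1$,

$$\frac{\partial}{\partial u}g_F(u,\theta)=\frac{1-\mathrm E_F[1/W_{u,\theta}]}{u}.\tag{3}$$

Hence the maximizer $u^*$ is positive, and

$$\mathrm E_F[1/W_{u,\theta}]<1,\qquad g_F(u,\theta)\ge\frac u{u^*}D_{\min}(F,\theta)\qquad(0<u<u^*).\tag{4}$$

Fatou's lemma gives $\mathrm E_F[1/W_{u^*,\theta}]\le1$. By (3), equality holds if $u^*<1$.

## 3 LC Policy

The *Leader–Challenger (LC)* policy keeps one arm as its leader, and the states $1,\dots,K$ name this arm. From time to time each other arm challenges the leader in a *duel*.

> **[LC Policy]**
>
> **Parameter.** A family of duels and a first epoch $r_0$.
>
> **Initialization.** The leader is arm 1.
>
> **Loop.** For $r=r_0,r_0+1,\dots$, epoch $r$ consists of $\lceil e^{r^2}\rceil$ rounds.
>
> 1. For $i=1,\dots,K$, and within this loop for each $j\ne i$, reserve a slot of rounds. If $j$ is the leader when the slot begins, play the duel of leader $j$ against challenger $i$. It either retains $j$ or makes $i$ the leader.
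> 2. In every round in which no duel asks for a pull, pull the leader.

The timetable is deterministic, and a procedure that finishes early waits until its reserved interval ends. Changes of state that need no reward are merged into the update of the preceding round. Our slots have length $e^{\mathrm O(r\log r)}$, so they fit into the epoch when $r_0$ is large enough in terms of $K$.

Duels are built from the following test. A *coin* is a rule that produces a random bit from one pull. The test decides whether the probability of a one exceeds $a\in(0,1)$.

> **[Test $\mathrm{Run}(a,\ell,\kappa)$]**
>
> Repeat the following stage $\ell$ times, and accept if no stage rejects.
>
> 1. For $k=1,\dots,\kappa$, reserve $N_k=\lfloor a^{-k}/(3k(k+1))\rfloor$ trials of $k$ rounds each. In a trial, toss the coin until a zero appears or the trial ends. The trial succeeds if it gives $k$ ones. After the first success, toss no more in this stage.
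> 2. If no trial succeeded, reject and stop.

The stage, the trial and the position within the trial are functions of the round number. The test therefore needs only three working states: *tossing*, *trial lost* and *stage won*.

The *LC-R* policy is the LC policy with $r_0\ge16$ and the following duel.

> **[Duel of LC-R in epoch $r$]**
>
> Use this coin: with probability $1/2$ pull $j$ and output one with probability $X$; otherwise pull $i$ and output one with probability $1-X$.
>
> Apply $\mathrm{Run}(1/2-r^{-1/2},\,2r+2,\,r)$. Retain $j$ if it accepts, and make $i$ the leader if it rejects.

In this slot, a policy that starts in state $j$ always enters the duel. State $j$ can therefore serve as *stage won*, and a rejection moves to state $i$. All leader states other than $j$ are absorbing during the slot. Thus LC-R has $K+2$ states.

**Theorem 1.**

*(i) Under LC-R, $R_{\boldsymbol F}(n)=\mathrm O(\log n)$ for every $\boldsymbol F\in\mathcal F^K$.*

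*(ii) For every $\delta\in(0,1)$ there are Bernoulli instances $\boldsymbol F^1,\dots,\boldsymbol F^K$ and $c>0$ such that every policy with $K+1$ states satisfies*

$$\max_kR_{\boldsymbol F^k}(n)\ge c\,n^{1-\delta}\quad\text{for all }n.$$

## 4 Improvement of LC Policy

The run test loses a constant factor in the number of pulls. We now put a more efficient test in front of it, and call the run test only when the efficient one fails.

The efficient test multiplies a capital by $W_{u,\theta}(X)$ at each pull. It stores only the amount $y$ by which the log capital lags behind a deterministic target, on the $s$ points

$$\Gamma_s\equiv\{s/k:\ k=1,\dots,s\}.$$

To *move to* a value $y'\ge1$ means the following. If $y'>s^{1/4}$, the test fails and stops. Otherwise $y$ is set to one of the two neighbors of $y'$ in $\Gamma_s$, at random, so that $\mathrm E[e^{-y}\mid y']=e^{-y'}$. Write $b=\log\frac1{1-\theta}$, and let $u<1$.

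> **[Test $\mathrm{Bet}(u,\theta,s)$]**
>
> Set $y:=1$. Repeat the following period $s^2$ times, and succeed if no failure occurs.
>
> 1. In each of $s$ rounds, if $y>b+1$, pull the tested arm and move to $y-\log W_{u,\theta}(X)$.
> 2. If still $y>b+1$, fail and stop. Otherwise move to $y+1$.

By (2), every move is to a value at least $1$.

Let $S(\cdot)$ be nondecreasing with limit $S\in\{K+7,K+8,\dots,\infty\}$. The *LC-B* policy pulls arm 1 until $S(t)\ge K+7$, and then follows the LC policy with the duel below. In epoch $r$, which starts at round $t_r$, let $m=m_r$ be the largest power of two with $m^{m+3}\le\sqrt r$, and let

$$s=s_r=\min\{m_r,\ S(t_r)-K-4\}.$$

We take $r_0$ so large that $m_r\ge4$.

> **[Duel of LC-B in epoch $r$]**
>
> 1. For $a=\frac{m-1}m,\dots,\frac1m$, apply $\mathrm{Run}(a,r^3,r)$ to the coin that pulls $j$ and outputs one with probability $X$. Stop at the first accepted $a$, and take $a=0$ if there is none. Put $\theta:=a+3/m$. If $\theta\ge1$, retain $j$ and end the duel.
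> 2. For $u=\frac{m-1}m,\dots,\frac1m$, apply $\mathrm{Run}(u,m,m)$ to the coin that pulls $i$ and outputs one with probability $1-(1-u)/W_{u,\theta}(X)$. Stop at the first accepted $u$, and take $u=0$ if there is none.
> 3. From now on the coin pulls $i$ and outputs one with probability $1-X$.
>    - 3.1. If $s^2<2(b+2)$, apply $\mathrm{Run}(1-\theta,2r+3,r)$.
>    - 3.2. Otherwise play $\lceil(2r+3)/(s^2-b-2)\rceil$ blocks. In each block apply $\mathrm{Bet}(u,\theta,s)$ to arm $i$, and if it fails apply $\mathrm{Run}(1-\theta,s^2,r)$.
> 4. As soon as a run test in Step 3 rejects, make $i$ the leader and end the duel. If none rejects, retain $j$.

The values $\theta$ and $u$ are not stored. In the timetable, the test of each $a$ is followed by an interval reserved for Steps 2–4 with that $a$. Within it, the test of each $u$ is followed by an interval reserved for Steps 3–4 with that $u$. The default values $a=0$ and $u=0$ have their own intervals.

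Four waiting states are then enough. They mean waiting for the next $a$, for the next $u$, for the run test of the current block, and for the next block. The tests share $s\ge3$ working states. When the duel ends, the policy stays in state $j$ or $i$ for the rest of the slot. The total is $K+4+s\le S(t_r)$, so LC-B has memory $S(\cdot)$.

**Theorem 2.** *Let $\boldsymbol F\in\mathcal F^K$ and let arm $i$ be suboptimal.*

*(i) Under LC-B,*

$$\limsup_{n\to\infty}\frac{\mathrm E_{\boldsymbol F}[T_i(n)]}{\log n}\le\left(1+\frac C{(S-K)^2}\right)\frac1{D_{\min}(F_i,\mu^*)}.$$

*(ii) Suppose that $\mu^*<1$ and that $F_i$ has a nonzero absolutely continuous part. Every consistent policy with $S<\infty$ states satisfies*

$$\liminf_{n\to\infty}\frac{\mathrm E_{\boldsymbol F}[T_i(n)]}{\log n}\ge\left(1+\frac c{S^2}\right)\frac1{D_{\min}(F_i,\mu^*)}.$$

*The constants $c,C\in(0,\infty)$ depend only on $F_i$ and $\mu^*$.*

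Taking $S=\infty$ in (i) and $S<\infty$ in (ii) gives the following.

**Corollary 1.** *Let $S(\cdot)$ be nondecreasing. An asymptotically optimal policy with memory $S(\cdot)$ exists if and only if $S(t)\to\infty$.*

## 5 Time-Invariant Policies

We now charge the policy for everything it stores, including any clock. We consider a sequence of time-invariant policies, one for each horizon $n$. The $n$-th policy has $S(n)$ states, and $T_i(n)$ and $R_{\boldsymbol F}(n)$ refer to that policy.

**Theorem 3.**

*(i) If $S(n)/\log n\to\infty$, there is an asymptotically optimal sequence of time-invariant policies with $S(n)$ states.*

*(ii) Otherwise, for every sequence of time-invariant policies with $S(n)$ states and every $\delta\in(0,1)$, there is a Bernoulli instance $\boldsymbol F$ with $R_{\boldsymbol F}(n)\ge n^{1-\delta}$ for infinitely many $n$.*

The policy for (i) has an integer parameter $m$, which will grow slowly with $n$. Put

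$$h=m^{-3},\quad L=\left(1+\frac1m\right)\log n,\quad\eta=\frac1{m^5\log n},\quad U=\left\{\frac k{2m^2}:0\le k<2m^2\right\}.$$

The test $\mathrm{Sum}(u,\theta)$ starts from $y=0$. In each round it observes a reward $X$ and sets

$$y:=\max\left\{0,\ y+h\left\lfloor h^{-1}\log W_{u,\theta}(X)\right\rfloor\right\}.$$

It accepts if $y\ge L$. Otherwise it rejects with probability $\eta$ and continues with probability $1-\eta$.

> **[Time-Invariant Policy]**
>
> **Parameter.** Horizon $n$ and integer $m$.
>
> **Loop.** Repeat the following attempt.
>
> 1. From fresh pulls, estimate $\mu_i$ and $g_{F_i}(u,\theta)$ for all $i$, $u\in U$ and $\theta\in\{\frac1m,\dots,\frac{m-1}m\}$, so that with probability at least $1-m^{-6}$ all errors are at most $m^{-3}$.
> 2. Let $j$ have the largest estimated mean $\hat\mu_j$. Put $a:=\lfloor m\hat\mu_j\rfloor/m$, $\theta_-:=a-2/m$ and $\theta_+:=a+3/m$.
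>    - 2.1. If $\theta_->0$, apply $\mathrm{Sum}(\theta_-/(2m),\,1-\theta_-)$ to the reflected rewards $1-X$ of arm $j$.
>    - 2.2. If $\theta_+<1$, apply $\mathrm{Sum}(u_i,\theta_+)$ to each arm $i\ne j$ in turn, where $u_i\in U$ maximizes the estimate of $g_{F_i}(\cdot,\theta_+)$.
> 3. If all these tests accept, pull $j$ forever.

Step 1 estimates finitely many means of functions that are bounded in terms of $m$. It can be done by turning each observed value into a random bit and counting ones. So there is a number $M(m)$, depending only on $m$ and $K$, such that Step 1 takes at most $M(m)$ rounds and the whole policy has at most $M(m)\log n$ states. The factor $\log n$ comes from the single counter $y$.

## 6 Proofs

### 6.1 Lemmas on the Tests and the Epochs

**Lemma 1.** *Apply $\mathrm{Run}(a,\ell,\kappa)$ to a coin that outputs one with probability $p$. The test lasts at most $\ell\kappa a^{-\kappa}$ rounds.*

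*(a) If $p\le a$, it accepts with probability at most $e^{-\ell}$.*

*(b) If $p\ge a+\gamma$ with $\gamma>0$, it rejects with probability at most $\ell\exp\big(1-(1+\gamma)^\kappa/(6\kappa^2)\big)$. The expected number of tosses is at most $C_\gamma\ell$, where $C_\gamma$ depends only on $\gamma$.*

*Proof.* A stage lasts $\sum_kkN_k\le\kappa a^{-\kappa}$ rounds. If $p\le a$, a stage has a success with probability at most $\sum_kN_kp^k\le1/3$. This gives (a).

In case (b) we have $p/a\ge1+\gamma$. All trials of length $k$ are lost with probability

$$(1-p^k)^{N_k}\le\varepsilon_k\equiv\exp\left(1-\frac{(1+\gamma)^k}{6k^2}\right).$$

Taking $k=\kappa$ gives the first claim. Trials of length $k$ are played with probability at most $\varepsilon_{k-1}$, where $\varepsilon_0=1$. They stop at the first success, so once begun they use at most $kp^{-k}\le k\gamma^{-k}$ tosses in expectation. We may take $C_\gamma=\sum_{k\ge1}k\gamma^{-k}\varepsilon_{k-1}<\infty$. ∎

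Since $(1+r^{-1/2})^r\ge2^{\sqrt r}$, it follows for all large $r$ that

$$\mathrm{Run}(a,\ell,r)\text{ rejects with probability at most }e^{-r^3}\quad\text{if }\ell\le r^3\text{ and }p\ge a+r^{-1/2}.\tag{5}$$

Every run test in epoch $r$ has $a\ge1/r$, $\kappa\le r$ and $\ell\le r^3$. A betting test lasts $s^3\le r$ rounds, and a slot reserves polynomially many tests in $r$. This verifies the slot length $e^{\mathrm O(r\log r)}$.

**Lemma 2.** *Apply $\mathrm{Bet}(u,\theta,s)$ to an arm with distribution $F$. Write $W=W_{u,\theta}(X)$ and $g=\mathrm E_F[\log W]$.*

*(a) If $\mathrm E_F[X]\ge\theta$, the test succeeds with probability at most $e^{b+1-s^2}$.*

*(b) Suppose $\mathrm E_F[1/W]\le1$, $g\ge g_0>0$ and $b\le b_0$. There are $s_0$ and $C$, depending only on $g_0$ and $b_0$, such that for $s\ge s_0$ the test fails with probability at most $C/s^2$ and makes at most $(s^2+C)/g$ pulls in expectation.*

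*Proof.* Call a move from $y$ to $y+1$ in Step 2 a *shift*.

(a) Let $k$ be the number of shifts made so far. By (2) and the rounding rule, $e^{k-y}$, set to zero after a failure, is a nonnegative supermartingale. It starts at $e^{-1}$. On success it is at least $e^{s^2-b-2}$ just before the last shift. Markov's inequality gives (a).

(b) Below, $C$ denotes constants depending only on $g_0$ and $b_0$. Let $V=W^{-1/2}\ge e^{-b_0/2}$. Then $\log W\le2(1-V)/V\le2e^{b_0/2}|1-V|$. Since $\mathrm E[V^2]\le1$,

$$g_0^2\le4e^{b_0}\mathrm E[(1-V)^2]\le8e^{b_0}(1-\mathrm E[V]).\tag{6}$$

Let $y_t$ be the value before the $t$-th move, $y_t'$ the target of the move, and $y_{t+1}$ the rounded value. If $y'_t>s^{1/4}$, put $y_{t+1}=y_t'$. When $y_t'\in[s/(k+1),s/k]$, the distance between its neighbors is

$$H_t=\frac s{k(k+1)}\le\frac{2(y'_t)^2}s.$$

Rounding therefore changes the value by at most $2s^{-1/2}$. By (6) there are $\rho<1$ and $s_0\ge4$ such that, for $s\ge s_0$, each pull satisfies

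$$\mathrm E[e^{y_{t+1}/2}\mid\text{past}]\le e^{1/\sqrt s}\,\mathrm E[V]\,e^{y_t/2}\le\rho\,e^{y_t/2}.\tag{7}$$

Each of the at most $s^2$ shifts gives $y_{t+1}\le b_0+3$. Let $\Psi=\mathrm E[\sum_te^{y_{t+1}/2}]$, summed over all moves made. It is finite, since the number of moves is bounded and $W\ge1-u$. By (7),

$$\Psi\le\rho(\Psi+e^{1/2})+s^2e^{(b_0+3)/2},\qquad\text{so}\qquad\Psi\le Cs^2.$$

Some target exceeds $s^{1/4}$ with probability at most $\Psi e^{-s^{1/4}/2}$. Each period starts with $y\le b_0+3$, and it can end with $y>b+1$ only after $s$ pulls. By (7) this has probability at most $C\rho^s$. The test thus fails with probability at most $Cs^2(e^{-s^{1/4}/2}+\rho^s)\le C/s^2$.

It remains to bound the number $N$ of pulls. By Hoeffding's lemma, the identity $\mathrm E[e^{-y_{t+1}}\mid y'_t]=e^{-y'_t}$ implies

$$\mathrm E[y_{t+1}-y_t'\mid y_t']\le\frac{H_t^2}8\le\frac{(y'_t)^4}{2s^2}.$$

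Also $(y_t')^4\le Ce^{y_{t+1}/2}$, because $y'_t\le y_{t+1}+1$. The expected sum of all rounding errors is therefore at most $C\Psi/s^2\le C$. The final value of $y$ is at least its initial value $1$. Summing the expected increments gives $0\le s^2-g\,\mathrm E[N]+C$. ∎

**Lemma 3.** *Fix $\boldsymbol F$. Suppose that for all large $r$ the duels of an LC policy satisfy the following.*

- *(D1) If $\mu_i\le\mu_j$, then $i$ replaces $j$ with probability at most $e^{-3r^2}$.*
- *(D2) If $\mu_i>\mu_j$, then $j$ is retained with probability at most $e^{-2r-2}$.*
- *(D3) If $j$ is optimal and $i$ is not, then the duel asks for at most $(c_i+\mathrm o(1))\,2r$ pulls of $i$ in expectation.*

*Then $\limsup_n\mathrm E_{\boldsymbol F}[T_i(n)]/\log n\le c_i$ for every suboptimal arm $i$.*

*Proof.* In an epoch each arm is the challenger in at most one duel. Let $B_r$ be the event that the mean of the leader decreases at some point in epoch $r$. By (D1), $\mathrm P(B_r)\le Ke^{-3r^2}$ for large $r$.

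Let $p_r$ be the probability that epoch $r$ starts with a suboptimal leader, and fix an optimal arm $i^*$. Suppose that $B_r$ does not occur and the epoch ends with a suboptimal leader. Then it also started with one, and a suboptimal leader was retained against $i^*$. By (D2),

$$p_{r+1}\le e^{-2r-2}p_r+Ke^{-3r^2}.$$

Thus $x_r=e^{r^2}p_r$ satisfies $x_{r+1}\le x_r/e+Ke^{(r+1)^2-3r^2}$, and $\sum_rx_r<\infty$. The expected total number of rounds with a suboptimal leader is at most

$$\sum_r\lceil e^{r^2}\rceil\big(p_r+\mathrm P(B_r)\big)<\infty.$$

Every other pull of $i$ is counted in (D3). For large $n$, round $n$ lies in an epoch $r\le1+\sqrt{\log n}$. The sum of $2r$ over these epochs is $(1+\mathrm o(1))\log n$. ∎

### 6.2 A Proof of Theorem 1

*Proof of (i).* The coin of LC-R has $p=1/2+(\mu_j-\mu_i)/2$. If $\mu_i\le\mu_j$, then (5) gives (D1). If $\mu_i>\mu_j$, then $p\le1/2-r^{-1/2}$ for large $r$, and Lemma 1(a) gives (D2). Lemma 1(b) gives (D3) with $c_i=C_\gamma$ for $\gamma=(\mu^*-\mu_i)/2$. Lemma 3 completes the proof. ∎

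For the lower bound, let $\alpha>1$ and $\Delta=(1-1/\alpha)/2$. In the Bernoulli instance $\boldsymbol F^k$, arm $k$ has mean $1/2+\Delta$ and all other arms have mean $1/2$. Write $\mathrm P_k$ for probability under $\boldsymbol F^k$. The probabilities of a reward under any two of these instances differ by a factor at most $\alpha$. Hence, for every policy, state $z$ and set $A$ of states,

$$\mathrm P_l(Z_{t+1}\in A\mid Z_t=z)\le\alpha\,\mathrm P_k(Z_{t+1}\in A\mid Z_t=z).\tag{8}$$

The idea of the proof is that a policy with small error needs one state for each instance. Only one state is left for collecting further evidence, and a potential bounds how much it can contribute.

*Proof of (ii).* Put $\beta=1+\delta$. Choose $\alpha\in(1,\beta]$ so close to $1$ that $\alpha/(\alpha+1)\le(\alpha+1)^{-1/\beta}$. Below, $c$ and $C$ denote positive constants depending only on $K$ and $\delta$.

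Let $p_l$ and $p_k$ be the two conditional probabilities in (8). Applying (8) to $A$ and to its complement gives $p_l\le\min\{\alpha p_k,\,1-(1-p_k)/\alpha\}$. This piecewise linear function of $p_k$ is at most $p_k^{1/\beta}$ at its vertices $0$, $1/(\alpha+1)$ and $1$. By concavity of $p\mapsto p^{1/\beta}$,

$$p_l\le\beta p_k\qquad\text{and}\qquad p_l\le p_k^{1/\beta}.\tag{9}$$

Define the compact set

$$\mathcal X\equiv\{x\in[0,1]^K:\ 1-x_l\le\beta^2x_k^{1/\beta}\text{ for all }k\ne l\}.$$

For $v\in[0,\infty)^K$ put

$$f(v)\equiv\min_{x\in\mathcal X}x\cdot v,\qquad\mathrm{err}(v)\equiv\sum_kv_k-\max_kv_k.$$

We claim that, for $v\ne0$,

$$c\,\mathrm{err}(v)\le f(v)\le\mathrm{err}(v),\qquad \mathrm{err}(v)-f(v)\le C\,\frac{\mathrm{err}(v)^{1+1/\delta}}{(\max_kv_k)^{1/\delta}}.\tag{10}$$

Let $v_k$ be the largest coordinate and write $E=\mathrm{err}(v)$. The vector with a zero at $k$ and ones elsewhere belongs to $\mathcal X$, so $f(v)\le E$. Every $x\in\mathcal X$ satisfies

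$$x\cdot v\ge v_kx_k+E\big(1-\beta^2x_k^{1/\beta}\big).\tag{11}$$

If $x_k\le(2\beta^2)^{-\beta}$, this is at least $E/2$. Otherwise $x\cdot v\ge v_kx_k\ge(2\beta^2)^{-\beta}E/K$. This proves the first part of (10). The right-hand side of (11) is less than $E$ only if $x_k^{1/\beta}<(\beta^2E/v_k)^{1/\delta}$. Substituting this into (11) proves the second part.

Now let $v_{t,z}=(\mathrm P_k(Z_t=z))_{k=1}^K$ for each of the $K+1$ states $z$, and put

$$\Phi_t\equiv\sum_zf(v_{t,z}),\qquad E_t\equiv\sum_z\mathrm{err}(v_{t,z}).$$

By (10), $cE_t\le\Phi_t\le E_t\le K$. We show that

$$\Phi_t\le\Phi_{t+1}+C\,\Phi_{t+1}^{1+1/\delta}.\tag{12}$$

If $E_{t+1}\ge1/(K+1)$, this holds for large enough $C$. So assume $E_{t+1}<1/(K+1)$. For each $k$ choose a state $z_k$ with $\mathrm P_k(Z_{t+1}=z_k)\ge1/(K+1)$. By the assumption, $k$ is the unique largest coordinate of $v_{t+1,z_k}$. Hence $z_1,\dots,z_K$ are distinct, and exactly one state $z_0$ remains.

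Let $x\in\mathcal X$ attain $f(v_{t+1,z_0})$. For a state $z$ at round $t$, define

$$a_k=\mathrm P_k(Z_{t+1}=z_0\mid Z_t=z),\qquad d_k=\mathrm P_k(Z_{t+1}\notin\{z_0,z_k\}\mid Z_t=z),$$

and put $x^z_k=a_kx_k+d_k\in[0,1]$. For $k\ne l$, (9) gives

$$\begin{aligned}1-x^z_l&=a_l(1-x_l)+\mathrm P_l(Z_{t+1}=z_l\mid Z_t=z)\\&\le\beta^2(a_kx_k)^{1/\beta}+\beta d_k\ \le\ \beta^2(x_k^z)^{1/\beta}.\end{aligned}$$

The last step holds because $p^{1/\beta}$ has slope at least $1/\beta$ on $(0,1]$. Thus $x^z\in\mathcal X$, and

$$\Phi_t\le\sum_zx^z\cdot v_{t,z}=f(v_{t+1,z_0})+\sum_{k=1}^K\mathrm{err}(v_{t+1,z_k})\le\Phi_{t+1}+CE_{t+1}^{1+1/\delta}.$$

Here we used (10) and the fact that each $v_{t+1,z_k}$ has a coordinate at least $1/(K+1)$. This proves (12).

We have $\Phi_1\ge c(K-1)$, so (12) shows that every $\Phi_t$ is positive. By (12) and the inequality $(1+w)^{-1/\delta}\ge1-w/\delta$,

$$\Phi_{t+1}^{-1/\delta}\le\Phi_t^{-1/\delta}+C/\delta.$$

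Hence $\Phi_t\ge ct^{-\delta}$. Finally,

$$\sum_k\mathrm P_k(I_t\ne k)=\sum_z\sum_k\mathrm P_k(Z_t=z)\big(1-\pi_t(k\mid z)\big)\ge E_t\ge ct^{-\delta}.$$

Summing over $t\le n$ gives $\sum_kR_{\boldsymbol F^k}(n)\ge c\Delta n^{1-\delta}$. ∎

### 6.3 A Proof of Theorem 2

Write $D=D_{\min}(F_i,\mu^*)$.

*Proof of (i).* We verify the conditions of Lemma 3 for large $r$. Note that $m\to\infty$, $s\le m$ and $m^3\le\sqrt r$.

By Lemma 1(a) and (5), except on an event of probability $me^{-r^3}$, Step 1 accepts no tested $a\ge\mu_j$ and rejects no tested $a\le\mu_j-1/m$. In that case the selected value satisfies $a\le\mu_j<a+2/m$, that is,

$$\mu_j+\frac1m<\theta\le\mu_j+\frac3m.\tag{13}$$

**(D1).** Let $\mu_i\le\mu_j$. Under (13), if Step 3 is reached, its coin has $p=1-\mu_i>1-\theta+1/m$. That step contains at most $r+2$ run tests. By (5), the leader is replaced with probability at most $(m+r+2)e^{-r^3}\le e^{-3r^2}$.

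**(D2).** Let $\mu_i>\mu_j$. For large $r$, (13) implies $\theta<\mu_i\le1$. By Lemmas 1(a) and 2(a), whatever $u$ is, a block ends without a rejection with probability at most

$$e^{b+1-s^2}+e^{-s^2}\le e^{-(s^2-b-2)}.$$

In either branch, Step 3 therefore retains $j$ with probability at most $e^{-2r-3}$. Adding $me^{-r^3}$ gives (D2).

**(D3).** Let $j$ be optimal and $i$ suboptimal. The failure of (13) contributes at most $me^{-r^3}\lceil e^{r^2}\rceil=\mathrm o(1)$ pulls in expectation, so we assume (13). If $\mu^*=1$, then $\theta>1$ and the duel does not pull $i$, so $c_i=0$.

Now let $\mu^*<1$. For large $r$ we have $\mu^*<\theta<1$ and $b\le b_0\equiv\log\frac2{1-\mu^*}$. Below, $C$ denotes constants depending only on $F_i$ and $\mu^*$.

Step 2 makes at most $m^{m+3}\le\sqrt r$ pulls. The run tests of Step 3 satisfy Lemma 1(b) with $\gamma=\mu^*-\mu_i$. In Step 3.2 there are at most $2(2r+3)/s^2+1$ blocks, each with at most $s^3+C_\gamma s^2$ expected pulls. So in either branch, and for any $u$,

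$$\text{Step 3 makes at most }Csr\text{ pulls in expectation.}\tag{14}$$

Let $s_0$ be given by Lemma 2 for $g_0=D/2$ and $b_0$, enlarged so that $s_0^2\ge2(b_0+2)$. Put $\sigma=\lim_rs_r=S-K-4$, and note that $\sigma\ge\frac37(S-K)$. If $\sigma<s_0$, then (14) gives $c_i\le Cs_0$. This is of the asserted form, because $S-K<s_0+4$. We may therefore assume $s\ge s_0$.

Fix $\varepsilon\in(0,1/2)$. Let $u^*$ maximize $g_{F_i}(\cdot,\mu^*)$, and choose a dyadic rational $u_0\in((1-\varepsilon)u^*,u^*)$. For large $r$ it is a candidate in Step 2. The coin for a candidate $u$ has

$$p=u+(1-u)\big(1-\mathrm E_{F_i}[1/W_{u,\theta}]\big).$$

For $u=u_0$, monotonicity in $\theta$ and (4) show that $p-u_0$ is at least a positive number independent of $r$. By Lemma 1, with probability at least $1-(m+1)e^{-m}$, Step 2 does not reject $u_0$ and accepts no $u$ with $\mathrm E_{F_i}[1/W_{u,\theta}]\ge1$. By (14), the complementary event contributes $\mathrm o(r)$ pulls.

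Outside that event the selected $u$ satisfies $u\ge u_0$ and $\mathrm E_{F_i}[1/W_{u,\theta}]<1$. By (3), concavity and (4),

$$g_{F_i}(u,\theta)\ge g_{F_i}(u_0,\theta)\ge g_{F_i}(u_0,\mu^*)\ge(1-\varepsilon)D.$$

Lemmas 2(b) and 1(b) now bound the expected number of pulls in a block by

$$\frac{s^2+C}{(1-\varepsilon)D}+\frac C{s^2}\,C_\gamma s^2\le\frac{s^2+C'}{(1-\varepsilon)D},$$

where $C'$ depends only on $F_i$ and $\mu^*$. There are at most $(2r+3)/(s^2-b_0-2)+1$ blocks, and $s^2=\mathrm o(r)$. Hence (D3) holds with

$$c_i=\left(1+\frac{2(C'+b_0+2)}{\sigma^2}\right)\frac1{(1-\varepsilon)D}.$$

Apply Lemma 3 and let $\varepsilon\downarrow0$. ∎

*Proof of (ii).* Let $W^*=W_{u^*,\mu^*}$, where $u^*$ maximizes $g_{F_i}(\cdot,\mu^*)$. Let $Y=1/W^*(X)$ with $X\sim F_i$. Then $\mathrm E[Y]\le1$ and $\mathrm E[\log Y]=-D$. Define the probability measure

$$G^*(\mathrm dx)\equiv\frac{F_i(\mathrm dx)}{W^*(x)}+(1-\mathrm E[Y])\,\delta_1(\mathrm dx),$$

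where $\delta_1$ is the point mass at $1$. Either $\mathrm E[Y]=1$, or $u^*=1$ and $W^*(1)=0$. In both cases $\mathrm E_{G^*}[W^*]=1$, so $G^*$ has mean $\mu^*$.

We first bound the information that one update can retain. Let $Q$ be any Markov kernel from $[0,1]$ to $S$ points, and write $FQ$ for the law of its output when the input has law $F$. Let $Z\sim Q(\cdot\mid X)$ and $\bar Y=\mathrm E[Y\mid Z]$. We have $(G^*Q)(z)\ge\mathrm E[Y\mathbf 1\{Z=z\}]$ and $\mathrm E[Y/\bar Y]=1$. Therefore

$$D(F_iQ\Vert G^*Q)\le-\mathrm E[\log\bar Y]=D-\mathrm E\big[\psi(\log Y-\log\bar Y)\big],$$

where $\psi(v)=e^v-1-v\ge\min\{v^2,1\}/3$.

The function $-\log W^*$ is smooth with positive derivative on $[0,1)$. So the law of $\log Y$ has a nonzero absolutely continuous part, and it dominates a measure with density at most $1$ and mass $w\in(0,1]$. The variable $\log\bar Y$ takes at most $S$ values. The points within distance $w/(4S)$ of these values have Lebesgue measure at most $w/2$. Hence $|\log Y-\log\bar Y|\ge w/(4S)$ with probability at least $w/2$, and

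$$D(F_iQ\Vert G^*Q)\le D-\frac{w^3}{96S^2}\qquad\text{for every }Q.\tag{15}$$

Let $\boldsymbol G$ be the instance $\boldsymbol F$ with $F_i$ replaced by $(1-\varepsilon)G^*+\varepsilon\delta_1$. Arm $i$ is its unique optimal arm. Replacing $G^*$ by this mixture raises the bound (15) by at most $\log\frac1{1-\varepsilon}$.

Under both instances $(Z_t,I_t)_{t\le n}$ is a Markov chain, and the transitions differ only after a pull of $i$. By the chain rule, the divergence between the laws of the two chains is at most

$$\mathrm E_{\boldsymbol F}[T_i(n)]\left(D-\frac{w^3}{96S^2}+\log\frac1{1-\varepsilon}\right).$$

By consistency, the event $A=\{T_i(n)\le n/2\}$ has $\mathrm P_{\boldsymbol F}(A)\to1$ and $\mathrm P_{\boldsymbol G}(A)\le n^{-1+\mathrm o(1)}$. By data processing, the same divergence is at least

$$\mathrm P_{\boldsymbol F}(A)\log\frac1{\mathrm P_{\boldsymbol G}(A)}-\log2\ge(1-\mathrm o(1))\log n.$$

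Letting $n\to\infty$ and then $\varepsilon\downarrow0$ proves (ii) with $c=w^3/(96D)$. ∎

### 6.4 A Proof of Theorem 3

*Proof of (i).* Let $m=m(n)\to\infty$ so slowly that, for large $n$,

$$m^5\le\log n,\qquad M(m)\le\min\{S(n)/\log n,\ \sqrt{\log n}\}.$$

The policy of Sect. 5 then has at most $S(n)$ states. Fix $\boldsymbol F$ and let $n$ be large.

We first study one test $\mathrm{Sum}(u,\theta)$, where $\theta\le1-1/m$. Its duration $N$ satisfies $\mathrm E[N]\le1/\eta$, and it rejects with probability at most $\eta\,\mathrm E[N]$. Let $y_t$ be the counter after $t$ rounds.

If the observations have mean at least $\theta$, then $\mathrm E[e^{y_{t+1}}\mid\text{past}]\le e^{y_t}+1$ by (2). Optional stopping gives

$$\mathrm P(\text{accept})\le(1+1/\eta)e^{-L}\le1/n.\tag{16}$$

If instead $g=\mathrm E[\log W_{u,\theta}]>h$, we use that $y_N$ is at least the sum of the rounded increments and at most $L+\log m$. Wald's identity gives

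$$\mathrm E[N]\le\frac{L+\log m}{g-h}.\tag{17}$$

Next suppose that the observations have mean at most $\theta-1/m$. The choice $u=(1-\theta)/(2m)\in U$ gives $W_{u,\theta}(x)=1+(\theta-x)/(2m)$. Since $\log(1+v)\ge v-v^2$ for $|v|\le1/2$, this choice has $g\ge1/(4m^2)$.

Call an attempt *accurate* if all errors in its Step 1 are at most $m^{-3}$. In an accurate attempt $j$ is optimal and

$$\theta_-+\frac1m\le\mu^*\le\theta_+-\frac1m.$$

Every test in such an attempt has $g-h\ge1/(4m^2)-3m^{-3}\ge1/(8m^2)$. By (17), each rejects with probability $\mathrm O(m^{-3})$. Thus an attempt ends in a commitment with probability $1-\mathrm o(1)$. The attempts are independent and identically distributed, so their expected number is $1+\mathrm o(1)$.

If an attempt selects a suboptimal $j$, then $\mu^*-\mu_j>5/m=\theta_+-\theta_-$. Hence $\mu_j<\theta_-$ or $\mu^*>\theta_+$. In the first case the test in Step 2.1 is run and satisfies (16). In the second case the same holds for the test of an optimal arm in Step 2.2. An attempt therefore commits to a suboptimal arm with probability at most $1/n$. Such commitments contribute $\mathrm O(1)$ to $\mathrm E[T_i(n)]$.

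It remains to count the pulls of a suboptimal arm $i$ in one attempt. Step 1 makes $\mathrm o(\log n)$ pulls. The tests of inaccurate attempts contribute at most $m^{-6}/\eta=\mathrm o(\log n)$ in expectation. In an accurate attempt with $\mu^*=1$, Step 2.2 is skipped. In an accurate attempt with $\mu^*<1$, (4) gives

$$g_{F_i}(u_i,\theta_+)\ge\max_{u\in U}g_{F_i}(u,\mu^*)-2m^{-3}=D_{\min}(F_i,\mu^*)-\mathrm o(1).$$

By (17), the test of arm $i$ makes at most $(1+\mathrm o(1))\log n/D_{\min}(F_i,\mu^*)$ pulls in expectation. Multiplying by the expected number of attempts proves (1). ∎

For the converse we use the following classical formula.

**Proposition 2 (Markov chain tree theorem, see [14]).** *For a finite irreducible Markov chain, the stationary probability of a state $z$ is proportional to the sum, over all spanning trees directed toward $z$, of the product of the transition probabilities along the edges.*

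*Proof of (ii).* There is $C$ such that $S(n)\le C\log n$ for infinitely many $n$. Choose $\alpha>1$ with $2C\log\alpha\le\delta/2$, and take the instances $\boldsymbol F^1,\boldsymbol F^2$ of Sect. 6.2. Fix a large such $n$, and put $S=S(n)$ and $\varepsilon=2(\log n)/n$.

Modify the chain $(Z_t)$ so that at each step it returns to its initial state with probability $\varepsilon$. The reachable states are the same under both instances, and the modified chain is irreducible on them. Its stationary law under $\boldsymbol F^k$ is

$$\nu_k(z)=\sum_{t\ge1}\varepsilon(1-\varepsilon)^{t-1}\mathrm P_k(Z_t=z).$$

By (8), the transition probabilities of the two modified chains differ by a factor at most $\alpha$. Proposition 2 gives $\nu_2(z)\ge\alpha^{-2S}\nu_1(z)$.

Put $x_k=\sum_z\nu_k(z)(1-\pi(k\mid z))$. Then

$$x_2\ge\sum_z\nu_2(z)\pi(1\mid z)\ge\alpha^{-2S}(1-x_1),$$

so $x_1+x_2\ge\alpha^{-2S}\ge n^{-\delta/2}$. Splitting the series for $\nu_k$ at $t=n$ gives $x_k\le\varepsilon R_{\boldsymbol F^k}(n)/\Delta+n^{-2}$. Therefore

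$$R_{\boldsymbol F^1}(n)+R_{\boldsymbol F^2}(n)\ge\frac{\Delta n}{2\log n}\left(n^{-\delta/2}-2n^{-2}\right)\ge2n^{1-\delta}.$$

This holds for infinitely many $n$, so one of the two instances has regret at least $n^{1-\delta}$ infinitely often. ∎

## 7 Conclusion

We determined the memory needed in the stochastic bandit problem with bounded rewards. With access to the round number, logarithmic regret needs exactly $K+2$ states, and asymptotic optimality needs only unbounded memory. In between, the loss from using $S$ states is of order $S^{-2}$ for arms with a density. Without the round number, asymptotic optimality at a known horizon needs $\omega(\log n)$ states, and no fewer are enough even for consistency.

The upper bounds are asymptotic. Our policies have very large lower-order terms, and it remains open whether similar memory allows good regret at moderate horizons. Also, Theorem 2(ii) does not cover finitely supported rewards. We do not know whether a fixed number of states can attain the exact Lai–Robbins coefficient when all arms are Bernoulli.
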